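\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}
\newenvironment{proof}{\par\noindent{\bf[Proof]}}%
 {$\blacksquare$\par\vspace{0.5\baselineskip}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\s}{\mathfrak s}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{Generically regular irreducible representations\\
       of reductive groups\\
       over finite quotient rings}
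\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takase parametrized the irreducible representations of $G(O/\p^r)$
attached to a Lie element $\beta$ by characters of its centralizer,
assuming that the centralizer is smooth and that $\beta$ is cyclic
modulo $\p$. We remove the first hypothesis and replace the second by
regularity over the local field, with all non-zero elementary divisors
of $\ad\beta$ of valuation less than $\lfloor r/2\rfloor$. This bound is
optimal. It is proved for residual characteristic at least $5$, and with
a restriction for $3$. The representations so obtained carry
asymptotically all of the Plancherel measure. Over $p$-adic fields we
also obtain the parametrization, for large $r$, for every reductive
group and every $p$, including $p=2$ and the torsion primes.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a non-archimedean local field, $O$ its ring of
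integers, $\p=\varpi O$ the maximal ideal, and $\F=O/\p$ the residue
field, of order $q$ and characteristic $p$. We write $O_r=O/\p^r$.

Let $G$ be a smooth affine $O$-group scheme. We are concerned with the
irreducible complex representations of $G(O_r)$ for $r\geq2$. Clifford
theory attaches to each of them the orbit of a Lie element $\beta$ modulo
$\p^{\lfloor r/2\rfloor}$, and one wants to describe all representations
attached to a given $\beta$.

The case where $\beta$ is regular modulo $\p$ has received most
attention. For $GL_n$ it was begun by Shintani \cite{Shintani} and Hill
\cite{Hill}, and completed by Krakovski, Onn and Singla \cite{KOS} ($p$
odd) and by Stasinski and Stevens \cite{SS}. Shechter \cite{Shechter}
treated symplectic and orthogonal groups for odd $p$. Takase
\cite[Th.~2.3.1]{Takase} considered, for odd $p$, smooth subgroups
$G\subset GL_n$ with non-degenerate trace form. He showed that the
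representations attached to $\beta$ correspond bijectively to certain
characters of the centralizer $G_\beta$, provided that
\begin{enumerate}
\item $G_\beta$ is smooth over $O$, and
\item $\beta$ is a cyclic matrix modulo $\p$.
\end{enumerate}
The representations with regular reduction account for a fixed
proportion of the Plancherel measure, however large $r$ is. Much less is
known about the others. There are complete results in types $A_1$ and
$A_2$ under restrictions on $p$ \cite{Jaikin,AKOV,OPS}, and
constructions of special families such as \cite{Monteiro}. When $p=2$
the group $SL_2$ is already delicate \cite{HS}, because its centralizers
need not be smooth.

In this paper we show that neither smoothness nor regularity modulo $\p$
is the real condition. Let $\beta$ be regular over $F$, and let $\delta$
be the largest valuation of a non-zero elementary divisor of $\ad\beta$.
Takase's hypotheses force $\delta=0$, and $G_\beta$ is never smooth if
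$\delta>0$. We replace $G_\beta(O_r)$ by the image of $G_\beta(O)$, which
changes nothing in the smooth case, and prove the following.
\begin{enumerate}
\item If the trace form is non-degenerate and $p\geq5$, the
 parametrization holds whenever $\delta<\lfloor r/2\rfloor$, with closed
 formulas for the number and the degree of the representations (Theorem
 \ref{th:main}). For every $r$ it can fail at
 $\delta=\lfloor r/2\rfloor$ (Proposition \ref{prop:sharp}). The
 Plancherel measure of the representations covered tends to $1$
 (Proposition \ref{prop:density}).
\item These representations are given by an explicit induction, which
 works in a still larger range. For $F=\mathbb Q_p$ with $p\geq5$ the
 range is $\delta\leq r-2$ (Theorem \ref{th:construction}).
\item If $F$ has characteristic $0$, the parametrization holds for every
 reductive group and every $p$ once $r$ exceeds an explicit bound
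 (Theorem \ref{th:all-primes}). This describes all regular
 representations of, for example, $Sp_{2n}(\mathbb Z/2^r)$ and
 $E_8(\mathbb Z/2^r)$ for all but finitely many $r$.
\end{enumerate}
For $p=3$ we reach the optimal bound in the first statement only when
$r>4\ord(3)$, and otherwise we need $\delta\leq r-2\lceil r/3\rceil$ as
well. This still contains Takase's theorem.

The main step is a sharp form of Hensel's lemma for centralizers
(Proposition \ref{prop:hensel}): an element fixing $\beta$ modulo $\p^k$,
with $k>\delta$, is congruent modulo $\p^{k-\delta}$ to one fixing
$\beta$ exactly. The proof uses Richardson's projection
\cite{Richardson} and the associated quasi-logarithm \cite{BR,KV}. We
then apply the orbit method \cite{Howe,Kazhdan,GS} to a congruence
subgroup so large that the inertia groups come from exact centralizers,
and we show that the resulting Schur multipliers are trivial. The orbit
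method is combined with Clifford theory in a similar way in
\cite{Jaikin,AKOV}. In the language of \cite{AKOV}, our condition says
that the Lie shadow of $\beta$ modulo $\p^{\lfloor r/2\rfloor}$ has
minimal dimension. The invariant $\delta$ is also an analogue of the
critical exponent $k_0$ of Bushnell and Kutzko \cite{BK}.

\medskip
{\bf Notations}
The valuation $\ord$ is normalized by $\ord(\varpi)=1$, and
$e=\ord(p)$, so that $e=\infty$ in characteristic $p$. A bar over an
element or a subgroup denotes reduction modulo $\p$. We fix an additive
character $\tau$ of $F$ which is trivial on $O$ and not on $\p^{-1}$.
The set of irreducible representations of a group $H$ whose restriction
to a given subgroup contains $\eta$ is written $\Irr(H\mid\eta)$.

\section{Main results}

\subsection{Fundamental assumptions}\label{subsec:setting}
Let $G\subset GL_n$ be a closed smooth $O$-group subscheme. Its Lie
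algebra $\g$ is a direct summand of the $O$-module $M_n(O)$, and $\g^*$
denotes its dual. Put $K=G(O)$, and let $K_s$ be the kernel of
$K\to G(O_s)$. By smoothness this map is onto, and $x\mapsto x-1$ induces
$K$-equivariant isomorphisms
\begin{equation}\label{eq:graded}
 K_s/K_t\;\tilde\to\;\varpi^s\g/\varpi^t\g\qquad(1\leq s\leq t\leq2s),
\end{equation}
see \cite[Chap.~II, \S4]{DG}.

For $\gamma\in\g^*$ consider the alternating form
$B_\gamma(X,Y)=\gamma([X,Y])$ on $\g$. Let $\g_\gamma$ be its radical,
$N=N(\gamma)$ its rank, and $\varpi^{a_1},\dots,\varpi^{a_N}$ its non-zero
elementary divisors. Put
$$
 a(\gamma)=a_1+\dots+a_N,\qquad\delta(\gamma)=\max\{0,a_1,\dots,a_N\},
$$
and $\s_k(\gamma)=\{X\in\g\mid B_\gamma(X,\g)\subset\p^k\}$. For
$k\geq\delta(\gamma)$ we have
\begin{equation}\label{eq:divisors}
 \s_k(\gamma)\subset\g_\gamma+\varpi^{k-\delta(\gamma)}\g,\qquad
 (\g:\s_k(\gamma))=q^{kN(\gamma)-a(\gamma)}.
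\end{equation}
Writing $g\cdot\gamma$ for the coadjoint action, put
$$
 C_\gamma=G_\gamma(O)=\{g\in K\mid g\cdot\gamma=\gamma\},\qquad
 S_k(\gamma)=\{g\in K\mid g\cdot\gamma\equiv\gamma\bmod\p^k\}.
$$

Our first two theorems assume the following condition.
\begin{itemize}
\item[I)] $p$ is odd, and the form $\tr(XY)$ is non-degenerate on
          $\g/\varpi\g$.
\end{itemize}
Under I) we identify $\g^*$ with $\g$. Then
$B_\gamma(X,Y)=\tr([\gamma,X]Y)$, so $B_\gamma$ and $\ad\gamma$ have the
same elementary divisors. For an integer $d\geq0$ we call $\gamma\in\g$
{\it $d$-regular} if one of the following holds.
\begin{itemize}
\item[R1)] $G$ is reductive (with connected fibers), and $\ad\gamma$ on
 $\g$ has $\dim G-\rank G$ elementary divisors dividing $\varpi^d$.
\item[R2)] $\ad\gamma$ on $M_n(O)$ has $n^2-n$ elementary divisors
 dividing $\varpi^d$.
\end{itemize}
For reductive $G$, R1) says that $\g_\gamma$ has rank equal to $\rank G$
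and that $\delta(\gamma)\leq d$. For $d=0$, R2) says that
$\overline\gamma$ is a cyclic matrix.

\subsection{Clifford theory}
Fix $r\geq2$ and put $l=\lceil r/2\rceil$, $l'=\lfloor r/2\rfloor$.
Representations of $G(O_r)$ are regarded as representations of $K$
trivial on $K_r$. For $\gamma\in\g^*$ put
$$
 f_\gamma(X)=\tau(\varpi^{-r}\gamma(X))\qquad(X\in\g/\varpi^r\g).
$$
By \eqref{eq:graded} the characters of $K_l/K_r$ are the functions
$\psi_\beta(x)=f_\beta(x-1)$, with $\beta\in\g^*$ determined modulo
$\p^{l'}$. The stabilizer of $\psi_\beta$ is $S_{l'}(\beta)$, and
induction is a bijection
$$
 \Irr(S_{l'}(\beta)\mid\psi_\beta)\;\tilde\to\;\Irr(G(O_r)\mid\psi_\beta)
$$
by \cite[Th.~6.11]{Isaacs}. Let $\Theta_r(\beta)$ be the set of
homomorphisms $\theta:C_\beta\to\mathbb C^\times$ which agree with
$\psi_\beta$ on $C_\beta\cap K_l$. We are interested in the following
statement.
\begin{quote}
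$P(\beta,r)$: The group $C_\beta$ is commutative, and there is a
bijection $\theta\mapsto\sigma_{\beta,\theta}$ of $\Theta_r(\beta)$ onto
$\Irr(S_{l'}(\beta)\mid\psi_\beta)$ such that
$\sigma_{\beta,\theta}|_{C_\beta}$ contains $\theta$ and
$\dim\sigma_{\beta,\theta}=(S_{l'}(\beta):C_\beta K_l)^{1/2}$.
\end{quote}

\begin{prop}\label{prop:criterion}
Suppose that $C_\beta$ is commutative and that
\begin{equation}\label{eq:criterion}
 (\dim\pi)^2=(K:S_{l'}(\beta))\,(K:C_\beta K_l)
\end{equation}
for all $\pi\in\Irr(G(O_r)\mid\psi_\beta)$. Then $P(\beta,r)$ holds.
\end{prop}
\begin{proof}
Put $S=S_{l'}(\beta)$. By \eqref{eq:criterion} every
$\sigma\in\Irr(S\mid\psi_\beta)$ has degree $D=(S:C_\beta K_l)^{1/2}$.
The group $K_l$ acts in $\sigma$ by the scalars $\psi_\beta$, so
$\sigma|_{C_\beta K_l}$ is a sum of characters
$gx\mapsto\theta(g)\psi_\beta(x)$ with $\theta\in\Theta_r(\beta)$. Let
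$m(\theta,\sigma)$ be the multiplicities. Then
$\sum_\theta m(\theta,\sigma)=D$, and Frobenius reciprocity gives
$\sum_\sigma m(\theta,\sigma)D=D^2$. Thus all row and column sums of the
matrix $m$ equal $D$. Hence it is square, and by K\"onig's matching
theorem its support contains the graph of a bijection.
\end{proof}

\subsection{Main theorems}

\begin{thm}\label{th:main}
Assume {\rm I)}, and let $\beta\in\g$ be $d$-regular with
$$
 d<\lfloor r/2\rfloor.
$$
If $p=3$, assume also that $r>4e$ or that $d\leq r-2\lceil r/3\rceil$.
Then $P(\beta,r)$ holds. The set $\Irr(G(O_r)\mid\psi_\beta)$ has
$|\overline{C_\beta}|\,q^{(l-1)(\dim G-N(\beta))}$ elements, each of degree
\begin{equation}\label{eq:degree}
 D_r(\beta)=(G(\F):\overline{C_\beta})\cdot q^{((r-2)N(\beta)-a(\beta))/2}.
\end{equation}
\end{thm}

For $d=0$ the inequalities hold for all $r\geq2$. If moreover $G_\beta$
is smooth, then $C_\beta$ maps onto $G_\beta(O_r)$. So
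\cite[Th.~2.3.1]{Takase} is contained in the case $d=0$ of R2). As in
\cite{Takase} for odd $r$, the bijection depends on choices.

The representations themselves are constructed as follows. For odd $p$ put
\begin{equation}\label{eq:c}
 c=\min\left\{\lceil r/p\rceil,\ \lfloor e/(p-2)\rfloor+1\right\}.
\end{equation}
In section \ref{sec:schur} we define a logarithm on $K_c/K_r$, an
irreducible representation $\eta_\gamma$ of $K_c/K_r$ for each $\gamma$,
and extensions $\eta_{\gamma,\theta}$ of $\eta_\gamma$ to $C_\gamma K_c$
(see \eqref{eq:extension}).

\begin{thm}\label{th:construction}
Assume {\rm I)}, and let $\gamma\in\g$ be $d$-regular with $d\leq r-2c$.
Then
$$
 \theta\mapsto\Ind_{C_\gamma K_c}^K\eta_{\gamma,\theta}
$$
is a bijection from the set of characters of $C_\gamma$ which agree with
$f_\gamma\circ\log$ on $C_\gamma\cap K_c$ onto
$\Irr(G(O_r)\mid\eta_\gamma)$. All these representations have degree
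$D_r(\gamma)$.
\end{thm}

We will see that every representation in Theorem \ref{th:main} has this
form, with $\gamma\equiv\beta\bmod\p^{l'}$.

The next theorem does not assume I). It involves an integer
$\kappa(\beta)$, defined by elementary divisors in subsection
\ref{subsec:char0}.

\begin{thm}\label{th:all-primes}
Let $F$ have characteristic $0$, with $p$ arbitrary, and let
$G\otimes_OF$ be connected reductive. If $\beta\in\g^*$ satisfies
$N(\beta)=\dim G-\rank(G\otimes_OF)$, then $P(\beta,r)$ holds for all
$$
 r\geq3\kappa(\beta)+7\ord(2)+4.
$$
\end{thm}

\begin{cor}\label{cor:regular}
Let $F$ have characteristic $0$ and let $G$ be any reductive $O$-group
scheme. There is an integer $r_0$ such that $P(\beta,r)$ holds for all
$r\geq r_0$ and all $\beta\in\g^*$ for which the stabilizer of
$\overline\beta$ in $G\otimes_O\F$ has dimension $\rank G$.
\end{cor}

The proofs are given in section \ref{sec:proofs}.

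\subsection{Sharpness and density}

\begin{prop}\label{prop:sharp}
Assume {\rm I)} and let $r\geq2$ be arbitrary.
\begin{enumerate}
\item If $G(\F)$ is not commutative and $\beta_0$ is $0$-regular, then
 $\beta=\varpi^{l'}\beta_0$ is $l'$-regular and $P(\beta,r)$ is false.
\item For $G=GL_n$ with $n\geq3$ there is an $l'$-regular $\beta$, with
 $\overline\beta$ not scalar, such that $\Theta_r(\beta)$ and
 $\Irr(G(O_r)\mid\psi_\beta)$ have different cardinalities.
\end{enumerate}
\end{prop}
\begin{proof}
1) Here $\psi_\beta=1$, so $\Irr(G(O_r)\mid\psi_\beta)=\Irr(G(O_l))$. This
set contains the trivial representation and one of larger degree.

2) Take $\beta=\mathrm{diag}(\varpi^{l'}\beta_0,\beta_1)$, where
$\beta_0\in M_2(O)$ and $\beta_1\in GL_{n-2}(O)$ have cyclic reductions.
Then $\ad\beta$ is invertible on the off-diagonal blocks, so $\beta$ is
$l'$-regular and
$|\Theta_r(\beta)|=|O_l[\beta_0]^\times|\cdot|O_l[\beta_1]^\times|$. The
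first factor is $q^{2l-2}$ times $(q-1)^2$, $q(q-1)$ or $q^2-1$,
according to the type of $\overline{\beta_0}$. But $\psi_\beta$ does not
depend on $\beta_0$.
\end{proof}

In the same way $\gamma=\varpi^{r-1}\beta_0$ shows that the bound
$d\leq r-2$ of Theorem \ref{th:construction} is optimal when $c=1$.

\begin{prop}\label{prop:density}
Let $G$ be reductive and satisfy {\rm I)}. The sum of
$(\dim\pi)^2/|G(O_r)|$ over the representations $\pi$ covered by Theorem
\ref{th:main} tends to $1$ as $r\to\infty$.
\end{prop}
\begin{proof}
Let $d<l'$. The $d$-regular elements form a $K$-stable union of cosets
of $\varpi^{l'}\g$. Restricting the regular representation to $K_l/K_r$,
we see that the sum over the representations lying above these elements
equals their normalized Haar measure in $\g$. As $d\to\infty$ these sets
exhaust the complement of a proper closed subvariety (Lemma
\ref{lem:generic}), which has measure $1$. The largest $d$ allowed by the
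theorem tends to infinity with $r$.
\end{proof}

\section{Regularity of Lie elements}

In this section we compare the approximate centralizers $S_k(\gamma)$
with $C_\gamma$. Condition I) is assumed except in subsection
\ref{subsec:char0}.

\subsection{$d$-regular elements}

\begin{lem}\label{lem:generic}
Let $H$ be a connected reductive group over an algebraically closed field
of characteristic $\neq2$, with Lie algebra $\h$. For $\gamma$ in a dense
open subset of $\h$, the centralizers of $\gamma$ in $H$ and in $\h$ are
a maximal torus and its Lie algebra. In particular
$\dim\h_\gamma\geq\rank H$ for all $\gamma\in\h$.
\end{lem}
\begin{proof}
Let $T$ be a maximal torus with Lie algebra $\mathfrak t$. The
differential of a root $\alpha$ is non-zero, since
$\langle\alpha,\alpha^\vee\rangle=2$. The Weyl group acts faithfully on
$\mathfrak t$, since reduction modulo an odd prime is injective on finite
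groups of integral matrices. So the set $\mathfrak t'$ of elements which
are killed by no root and fixed by no non-trivial Weyl element is dense
and open in $\mathfrak t$. For $\gamma\in\mathfrak t'$ we have
$\h_\gamma=\mathfrak t$. The centralizer in $H$ therefore has identity
component $T$, normalizes $T$, and so equals $T$. The action map
$H\times\mathfrak t'\to\h$ has surjective differential, hence open image.
The last assertion follows by semicontinuity.
\end{proof}

\begin{lem}\label{lem:constant}
Let $\beta$ be $d$-regular and $\gamma\equiv\beta\bmod\p^{d+1}$. Then
$\gamma$ is $d$-regular in the same sense, $\delta(\gamma)\leq d$,
$N(\gamma)=N(\beta)$ and $a(\gamma)=a(\beta)$.
\end{lem}
\begin{proof}
The elementary divisors of a linear map which divide $\varpi^d$ depend
only on the map modulo $\p^{d+1}$. By Lemma \ref{lem:generic},
$\ad\gamma$ has no other non-zero elementary divisors on $\g$ in case
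R1), and none on $M_n(O)$ in case R2). In the latter case note that
$M_n(O)=\g\oplus\g^\perp$ by I), and that $\ad\gamma$ preserves both
summands.
\end{proof}

\subsection{A quasi-logarithm}
Let $\pr:M_n(O)\to\g$ be the projection with kernel $\g^\perp$. It
commutes with the adjoint actions of $G$ and of $\g$. For $y\in GL_n(O)$
put
$$
 \lambda(y)=\pr(y-1),\qquad D_y(Y)=\pr(Yy)\quad(Y\in\g).
$$
If $\gamma$ and $y\gamma y^{-1}$ both lie in $\g$, then
\begin{equation}\label{eq:lambda}
 [\gamma,\lambda(y)]=\pr(\gamma y-y\gamma)=D_y(\gamma-y\gamma y^{-1}).
\end{equation}
Call $y$ {\it \'etale} if $D_y$ is an automorphism of $\g$. This depends
only on $\overline y$, and it holds if $\overline y=1$.

\begin{lem}\label{lem:lambda}
If $y$ is \'etale and $s\geq1$, then $h\mapsto\lambda(hy)$ is a bijection
of $K_s$ onto $\lambda(y)+\varpi^s\g$. For $t\geq s$ it maps the cosets of
$K_t$ onto the cosets of $\varpi^t\g$.
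\end{lem}
\begin{proof}
Let $h\in K_s$ and $x\in K_t\setminus K_{t+1}$. Then
$x\equiv1+\varpi^tY\bmod\p^{t+1}$ with $Y\in\g\setminus\varpi\g$, and
$$
 \lambda(xhy)-\lambda(hy)\equiv\varpi^tD_y(Y)\not\equiv0\pmod{\p^{t+1}}.
$$
So the map induces injections
$K_s/K_t\to(\lambda(y)+\varpi^s\g)/\varpi^t\g$ for all $t$. Both sets have
the same finite cardinality by \eqref{eq:graded}. Now pass to the limit.
\end{proof}

\subsection{Approximate centralizers}

\begin{prop}\label{prop:hensel}
Let $\gamma$ be $d$-regular, and let $k>d$ and $s\geq1$. Then
\begin{enumerate}
\item $S_k(\gamma)\subset C_\gamma K_{k-d}$;
\item $C_\gamma$ is commutative, and $\overline{C_\gamma}$ depends only on
      $\gamma$ modulo $\p^{d+1}$;
\item with $w=(G(\F):\overline{C_\gamma})$ we have
$$
 (K:C_\gamma K_s)=w\,q^{(s-1)N(\gamma)},\qquad
 (K:S_k(\gamma))=w\,q^{(k-1)N(\gamma)-a(\gamma)}.
$$
\end{enumerate}
\end{prop}
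\begin{proof}
1) Let $g\in S_k(\gamma)$, and suppose first that $g$ is \'etale. By
\eqref{eq:lambda} and \eqref{eq:divisors},
$$
 \lambda(g)\in\s_k(\gamma)\subset\g_\gamma+\varpi^{k-d}\g.
$$
Lemma \ref{lem:lambda} gives $h\in K_{k-d}$ with
$\lambda(hg)\in\g_\gamma$. Since $hg$ is \'etale, \eqref{eq:lambda} shows
that $hg\in C_\gamma$, as required. This applies in particular to
$K_1\cap S_k(\gamma)$. For general $g$ it is therefore enough to prove
that $g\in C_\gamma K_1$.

{\it Case} R2). As $[\gamma,g]\in\varpi^kM_n(O)$ and $k>d$, there is a
$j\in GL_n(O)$ which commutes with $\gamma$ and has
$\overline j=\overline g$. The element $y=gj^{-1}$ is \'etale and
$\lambda(y)\in\varpi\g$, so $\lambda(hy)=0$ for some $h\in K_1$. Now
$(hy)\gamma(hy)^{-1}=(hg)\gamma(hg)^{-1}$ lies in $\g$, and
\eqref{eq:lambda} shows that it equals $\gamma$.

{\it Case} R1). In the closure of the group generated by $g$, which lies
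in $S_k(\gamma)$, write $g=tu$ with $t$ of finite order prime to $p$ and
$\overline u$ of $p$-power order. We treat the two factors separately.

The function $y\mapsto\det D_y$ on $G\otimes_O\F$ is regular and invariant
under conjugation. Over an algebraic closure, $\overline u$ lies in the
unipotent radical of a Borel subgroup, so it is contracted to $1$ by
conjugation with a cocharacter. Hence $\det D_{\overline u}=\det D_1=1$.
Thus $u$ is \'etale, and $u\in C_\gamma K_1$.

Averaging over the powers of $t$ gives $\g=\g'\oplus\g''$, where $\g'$
consists of the fixed points and $\g''$ is the kernel of the average.
Write $\gamma=\gamma'+\gamma''$ accordingly. Since $t\in S_k(\gamma)$, we
have $\gamma''\in\varpi^k\g''$. So $\gamma'$ is $d$-regular, and
$\ad\gamma'$ preserves $\g'$ and $\g''$. The element $t$ is semisimple, so
$\g'\otimes F$ is the Lie algebra of its connected centralizer, a
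reductive group of the same rank as $G$ \cite[9.1, 13.19]{Borel}. By Lemma
\ref{lem:generic} the kernel of $\ad\gamma'$ on $\g'$ has rank at least
$\rank G$, which is the rank of the whole kernel. Hence $\ad\gamma'$ is
injective on $\g''$, and $[\gamma',\g'']\supset\varpi^d\g''$.

Choose $X\in\varpi^{k-d}\g''$ with $[\gamma',X]=\gamma''$, and
$h\in K_{k-d}$ with $\lambda(h)=X$. We have
$[\gamma,X]\equiv\gamma''\bmod\p^{k+1}$ and $D_h\equiv1\bmod\p$. So
\eqref{eq:lambda} gives $h\cdot\gamma\equiv\gamma'\bmod\p^{k+1}$, whence
$t\in S_{k+1}(h\cdot\gamma)$. Repeat the argument with $h\cdot\gamma$ and
$k+1$, and so on. The product of the elements $h$ converges to an
$h_\infty\in K_1$ such that $t$ fixes $h_\infty\cdot\gamma$. Then
$h_\infty^{-1}th_\infty\in C_\gamma$, so $t\in C_\gamma K_1$.

2) By 1), $\overline{C_\gamma}$ is the image of $S_{d+1}(\gamma)$, which
depends only on $\gamma$ modulo $\p^{d+1}$. In case R2) the matrix
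$\gamma$ is cyclic over $F$, so $C_\gamma\subset F[\gamma]$ is
commutative. In case R1) the set $\gamma+\varpi^k\g$ is Zariski dense, so
by Lemma \ref{lem:generic} it contains a $\gamma_k$ with $C_{\gamma_k}$
commutative. By 1),
$C_\gamma\subset S_k(\gamma_k)\subset C_{\gamma_k}K_{k-d}$. Thus the
commutators of $C_\gamma$ lie in $K_{k-d}$ for all $k>d$, and are trivial.

3) By \eqref{eq:lambda} and Lemma \ref{lem:lambda}, the bijection
$\lambda:K_1\to\varpi\g$ maps $K_1\cap S_k(\gamma)$ onto
$\varpi\s_{k-1}(\gamma)$, and $K_s(K_1\cap C_\gamma)$ onto
$\varpi\g_\gamma+\varpi^s\g$. It preserves normalized Haar measures. So
these two groups have index $q^{(k-1)N(\gamma)-a(\gamma)}$ and
$q^{(s-1)N(\gamma)}$ in $K_1$. Finally, $S_k(\gamma)$ and $C_\gamma K_s$
both have image $\overline{C_\gamma}$ in $G(\F)$.
\end{proof}

\subsection{Arbitrary residual characteristic}\label{subsec:char0}
Now let $F$ have characteristic $0$, and let $G\otimes_OF$ be connected
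reductive of rank $m$. Put $N=\dim G-m$. We always have
$N(\gamma)\leq N$, and we call $\gamma\in\g^*$ {\it regular over $F$} if
equality holds. The invariant polynomials on $\g^*\otimes F$ form a
polynomial algebra in $m$ generators. Fix generators $P_1,\dots,P_m$ with
coefficients in $O$. By Kostant \cite[Th.~9, Prop.~14]{Kostant}, $\gamma$
is regular over $F$ if and only if the differentials $dP_i(\gamma)\in\g$
are linearly independent, and then the stabilizer of $\gamma$ in $G(F)$
is commutative.

By invariance $dP_i(\gamma)\in\g_\gamma$. For $\gamma$ regular over $F$,
let $\varpi^{b(\gamma)}$ be the largest elementary divisor of the Jacobian
matrix of $(P_1,\dots,P_m)$ at $\gamma$, so that
$\varpi^{b(\gamma)}\g_\gamma\subset\sum_iO\,dP_i(\gamma)$. Put
$$
 \kappa(\gamma)=\max\{2\delta(\gamma),b(\gamma)\}.
$$
As in Lemma \ref{lem:constant}, every element congruent to $\gamma$ modulo
$\p^{\kappa(\gamma)+1}$ is regular over $F$ and has the same invariants
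$a$, $\delta$, $b$, $\kappa$.

\begin{prop}\label{prop:hensel0}
Let $\gamma$ be regular over $F$ and $k>\kappa(\gamma)$. Then
\begin{enumerate}
\item $S_k(\gamma)\subset C_\gamma K_{k-\delta(\gamma)}$;
\item $(K:C_\gamma K_{k+1})=q^N(K:C_\gamma K_k)$;
\item $(K:C_\gamma K_k)=q^{a(\gamma)}(K:S_k(\gamma))$.
\end{enumerate}
\end{prop}
\begin{proof}
We drop $\gamma$ from the notation where possible. If $x\in K_s$ and
$x\equiv1+X\bmod\p^{2s}$ with $X\in\varpi^s\g$, then
\begin{equation}\label{eq:linear}
 x\cdot\gamma'\equiv\gamma'-B_{\gamma'}(X,\cdot)\pmod{\p^{2s}}
 \qquad(\gamma'\in\g^*).
\end{equation}

1) Let $g\cdot\gamma=\gamma+\varpi^k\xi$. Taylor expansion of
$P_i(g\cdot\gamma)=P_i(\gamma)$ gives $\xi(dP_i(\gamma))\in\p^k$, so
$\xi(\g_\gamma)\subset\p^{k-b}\subset\p$. Thus $\xi$ is congruent modulo
$\p$ to a form vanishing on $\g_\gamma$, and
$\varpi^k\xi\equiv B_\gamma(X,\cdot)\bmod\p^{k+1}$ for some
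$X\in\varpi^{k-\delta}\g$. Let $x\in K_{k-\delta}$ correspond to $X$. Since
$2(k-\delta)>k$, \eqref{eq:linear} gives $xg\in S_{k+1}$. Iterating and
passing to the limit proves 1).

2) Let $2s>\kappa$, so that $s>\delta$. By 1) we have
$S_{2s}\subset CK_{s+1}$. Hence $C\cap K_s$ and $S_{2s}\cap K_s$ have the
same image in $K_s/K_{s+1}=\g/\varpi\g$. By \eqref{eq:linear} this is the
image of $\s_s$, which by \eqref{eq:divisors} is that of $\g_\gamma$. So
\begin{equation}\label{eq:layer}
 (C\cap K_s:C\cap K_{s+1})=q^m\qquad(2s>\kappa).
\end{equation}
Taking $s=k$ gives 2).

3) Put $s=k-\delta$, so that $2s>k>\kappa$. By 1),
$$
 (S_k:CK_k)=(S_k\cap K_s:(C\cap K_s)K_k).
$$
By \eqref{eq:linear}, $(S_k\cap K_s)/K_k$ is isomorphic to
$\s_\delta/\varpi^\delta\g$, which has order $q^{\delta m+a}$. By
\eqref{eq:layer}, $(C\cap K_s)K_k/K_k$ has order $q^{\delta m}$.
\end{proof}

\section{Schur multiplier}\label{sec:schur}

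In this section $G$ is any closed smooth $O$-group subscheme of $GL_n$.

\subsection{The logarithm}
Let $1\leq c\leq l$, and assume one of the conditions
$$
 \text{(T)}\quad p\text{ is odd and }pc\geq r,\qquad\qquad
 \text{(C)}\quad(p-1)c>e.
$$
If (T) holds, $\log$ and $\exp$ denote the usual series with the terms of
degree $\geq p$ removed. Otherwise they denote the full series, which
converge. They are mutually inverse bijections between $1+\varpi^sM_n(O)$
and $\varpi^sM_n(O)$ modulo $\p^r$, for $c\leq s\leq r$. With $X=\log x$
and $Y=\log y$ we have the Campbell--Hausdorff formula
\begin{equation}\label{eq:bch}
 \log(xy)\equiv X+Y+\tfrac12[X,Y]+\sum_{k\geq3}H_k(X,Y)\pmod{\p^r},
\end{equation}
where only the terms with $k<p$ occur in case (T). Here
$p^{\lfloor(k-1)/(p-1)\rfloor}H_k$ is a $\mathbb Z_{(p)}$-linear
combination of iterated brackets of length $k$ \cite[IV.3.2.2]{Lazard}.

\begin{lem}\label{lem:log}
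For $c\leq s\leq r$, $\log$ is a $K$-equivariant bijection of $K_s/K_r$
onto $\varpi^s\g/\varpi^r\g$.
\end{lem}
\begin{proof}
Let $x\in K_s$, let $P$ be a polynomial in the matrix entries which
vanishes on $G$, and put $\Phi(t)=P(\exp(t\log x))$. In case (T) the
coefficient of $t^i$ lies in $\p^{ic}$. So modulo $\p^r$ the polynomial
$\Phi$ has degree $<p$ and vanishes at $t=0,\dots,p-1$, and therefore it is
zero. In case (C), $\Phi$ converges on $O$ and vanishes on $\mathbb Z$, so
it is zero. The coefficient of $t$ shows that $\log x$ lies in $\g$ modulo
$\p^r$. Thus $\log$ is an injection between the two sets, and they have the
same cardinality.
\end{proof}

Put $Q=K_c/K_r$ and $\n=\varpi^c\g$. For $\gamma\in\g^*$ put
$$
 \langle X,Y\rangle=\varpi^{-r}\gamma([X,Y]),\qquad
 \rr=\{X\in\n\mid\langle X,\n\rangle\subset O\}.
$$
If $r-2c\geq\delta(\gamma)$, then $\rr=\varpi^c\s_{r-2c}(\gamma)$ and
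\begin{equation}\label{eq:radical}
 (\n:\rr)=q^{(r-2c)N(\gamma)-a(\gamma)}.
\end{equation}
The characters of $\n/\varpi^r\g$ are the $f_\gamma$, with $\gamma$
determined modulo $\p^{r-c}$. Let $\Omega_\gamma$ be the $Q$-orbit of
$f_\gamma$, and define a function on $Q$ by
\begin{equation}\label{eq:kirillov}
 \chi_\gamma=|\Omega_\gamma|^{-1/2}\sum_{f\in\Omega_\gamma}f\circ\log.
\end{equation}
The functions attached to distinct orbits are orthonormal.

\subsection{Definition of the multiplier}
Suppose that $\chi_\gamma$ is the character of a representation
$\eta_\gamma$ of $Q$, necessarily irreducible, and that $C_\gamma$ is
commutative. Let $A$ be the image of $C_\gamma$ in $G(O_r)$. Each $g\in A$
fixes $\chi_\gamma$, so there is an invertible operator $U(g)$, unique up
to a scalar, with
$$
 U(g)\eta_\gamma(x)U(g)^{-1}=\eta_\gamma(gxg^{-1})\qquad(x\in Q).
$$
The Schur multiplier of the projective representation $U$ is measured by
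the scalars
$$
 \mu_\gamma(g,h)=U(g)U(h)U(g)^{-1}U(h)^{-1}.
$$
They do not depend on the choice of $U$, and $\mu_\gamma$ is
bimultiplicative. The logarithms of elements of $A\cap Q$ commute modulo
$\p^r$, and $\log$ is additive on commuting elements of $C_\gamma\cap K_c$.
So $\phi=f_\gamma\circ\log$ is a character of $A\cap Q$.

\begin{prop}\label{prop:extension}
Suppose in addition that $\mu_\gamma=1$ and
$S_{r-c}(\gamma)\subset C_\gamma K_c$. Then $U$ can be chosen to be a
homomorphism which equals $\phi^{-1}\eta_\gamma$ on $A\cap Q$. For each
character $\theta$ of $A$ extending $\phi$, the formula
\begin{equation}\label{eq:extension}
 \eta_{\gamma,\theta}(gx)=\theta(g)\,U(g)\,\eta_\gamma(x)
 \qquad(g\in A,\ x\in Q)
\end{equation}
defines a representation of $AQ$. The map
$\theta\mapsto\Ind_{AQ}^{G(O_r)}\eta_{\gamma,\theta}$ is a bijection from
these characters onto $\Irr(G(O_r)\mid\eta_\gamma)$.
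\end{prop}
\begin{proof}
Write $A$ as a direct product of cyclic groups with generators $g_i$ of
order $n_i$, and rescale the $U(g_i)$ so that $U(g_i)^{n_i}=1$. These
operators commute, so they define a homomorphism $U$. On $A\cap Q$ the
function $\phi^{-1}U^{-1}\eta_\gamma$ is scalar valued and multiplicative.
Extend it to a character of $A$ and multiply $U$ by it.

Then \eqref{eq:extension} is well defined and extends $\eta_\gamma$. As
$AQ/Q$ is commutative, the $\eta_{\gamma,\theta}$ are distinct and exhaust
$\Irr(AQ\mid\eta_\gamma)$ by \cite[Cor.~6.17]{Isaacs}. The stabilizer of
$\eta_\gamma$ in $K$ is that of $\Omega_\gamma$, namely
$S_{r-c}(\gamma)K_c=C_\gamma K_c$. Now apply \cite[Th.~6.11]{Isaacs}.
\end{proof}

\subsection{Triviality for odd $p$}

The existence of $\eta_\gamma$ in the next proposition is the orbit method
of \cite{Howe,Kazhdan,GS}. We give the proof because we need a
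polarization which is stable under a $p$-group. It is provided by Vergne's
construction \cite{Vergne}.

\begin{prop}\label{prop:odd}
Let $p$ be odd and let $c$ be given by \eqref{eq:c}. Every $\chi_\gamma$ is
the character of a representation $\eta_\gamma$ of degree
$(\n:\rr)^{1/2}$, and every irreducible representation of $Q$ arises in
this way. If $C_\gamma$ is commutative, then $\mu_\gamma=1$. Moreover
$f_\gamma\circ\log=\psi_\gamma$ on $K_l$.
\end{prop}
\begin{proof}
Either (T) holds or $(p-2)c>e$. In the second case, for $k\geq p$,
$$
 e\,\frac{k-1}{p-1}\leq e\,\frac{k-2}{p-2}<(k-2)c.
$$
So in both cases the coefficients of degree $k\geq3$ in \eqref{eq:bch},
and those in the series $\log$, lie in $\p^{1-(k-2)c}$. Since $c\leq l$,
it follows that $\log x\equiv x-1\bmod\p^r$ on $K_l$. This is the last
assertion. We prove the rest in four steps.

1) {\it A Lagrangian lattice.} Choose a chain of $O$-modules
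$\varpi^r\g=\n_0\subset\n_1\subset\dots\subset\n_M=\n$ with simple
quotients which refines the chain of the $\varpi^s\g$. Put
$$
 \rr_i=\{X\in\n_i\mid\langle X,\n_i\rangle\subset O\},\qquad
 \h_i=\rr_0+\dots+\rr_i,\qquad\h=\h_M.
$$
Let $\perp$ denote the orthogonal inside $\n_i$ for the pairing
$\langle\ ,\ \rangle$ modulo $O$. We show by induction that
$\h_i^\perp=\h_i$. If $\rr_i\not\subset\n_{i-1}$, then
$\n_i=\n_{i-1}+\rr_i$ and the induction step is immediate. Suppose
$\rr_i\subset\n_{i-1}$, so that $\h_i=\h_{i-1}$. An element $X$ of
$\n_{i-1}^\perp$ outside $\n_{i-1}$ would be orthogonal to
$OX+\n_{i-1}=\n_i$, which is impossible. Hence
$\n_{i-1}^\perp=\rr_{i-1}\subset\h_i$, and
$\h_i^\perp\subset\n_{i-1}^{\perp\perp}=\n_{i-1}+\rr_i=\n_{i-1}$. The
induction hypothesis now applies. In particular $(\n:\h)=(\h:\rr)$.

2) {\it It corresponds to a subgroup.} Each $\n_i$ lies between
$\varpi^{s+1}\g$ and $\varpi^s\g$ for some $s$. Therefore
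\begin{equation}\label{eq:ad}
 \ad X_1\cdots\ad X_j(\n_i)\subset\varpi^{jc-1}\n_i
 \qquad(j\geq1,\ X_1,\dots,X_j\in\n).
\end{equation}
Let $Z$ be $t$ times an iterated bracket of elements $X_j\in\rr_{i_j}$
($1\leq j\leq k$), where $t\in O$ if $k=2$ and $t\in\p^{1-(k-2)c}$ if
$k\geq3$. Put $i=\min i_j$. We claim that $Z\in\rr_i$ and
$\gamma(Z)\in\p^r$.

By the Jacobi identity we may assume that
$Z=t\,\ad X_1\cdots\ad X_{k-1}(X_k)$ with $i_k=i$. By \eqref{eq:ad},
$Z=[X_1,Z']$ with $Z'\in\n_i\subset\n_{i_1}$. So $Z\in\n_i$ and
$\gamma(Z)\in\p^r$. For $Y\in\n_i$, expanding $\ad Z$ writes $[Z,Y]$ as a
sum of terms $[X_j,Y']$, and $Y'\in\n_i$ by \eqref{eq:ad}. So
$\gamma([Z,Y])\in\p^r$, which proves the claim.

By \eqref{eq:bch} and multilinearity, $H=\log^{-1}(\h)$ is a subgroup of
$Q$, and $\phi_H=f_\gamma\circ\log$ is a character of $H$.

3) {\it The induced character.} For $x\in Q$ with logarithm $X$ we have
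$\Ad(x)\equiv1+\ad X\circ u_X\bmod\p^r$. Here
$u_X=\sum_{i\geq1}(\ad X)^{i-1}/i!$, with $i<p$ in case (T), is congruent
to $1$ modulo $\p$. So the stabilizer of $f_\gamma$ in $Q$ is
$\log^{-1}(\rr)$, and $|\Omega_\gamma|=(\n:\rr)$.

The $H$-orbit of $f_\gamma$ consists of characters which agree with
$f_\gamma$ on $\h$. It has $(\h:\rr)=(\n:\h)$ elements, so it consists of
all of them. The extension of $\phi_H$ by zero is thus the average of
$f\circ\log$ over this orbit. Hence the character of
$\eta_\gamma=\Ind_H^Q\phi_H$ is $(\n:\h)=|\Omega_\gamma|^{1/2}$ times the
average of $f\circ\log$ over $\Omega_\gamma$, that is, $\chi_\gamma$. The
squares of the degrees, summed over all orbits, add up to $|Q|$. So no
irreducible representation is missing.

4) {\it The multiplier.} Taking determinants gives
$\mu_\gamma^{\dim\eta_\gamma}=1$, and $\dim\eta_\gamma$ is a power of $p$.
It is therefore enough to show that $\mu_\gamma$ is trivial on the Sylow
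$p$-subgroup $A_p$ of $A$. This group stabilizes a complete flag in
$\g/\varpi\g$, so we can choose the $\n_i$ stable under $A_p$. Then $A_p$
normalizes $H$ and fixes $\phi_H$. On the functions $v$ in the space of
$\Ind_H^Q\phi_H$ we may take $(U(g)v)(x)=v(g^{-1}xg)$ for $g\in A_p$. These
operators commute.
\end{proof}

\subsection{Triviality by means of the Weil representation}

For $p=2$ we use the Weil representation over the local field $F$ in place
of a polarization. The argument works for every $p$.

\begin{prop}\label{prop:weil}
Let $F$ have characteristic $0$ and put $\varepsilon=\ord(2)$. Suppose that
\begin{equation}\label{eq:weil}
 c>\varepsilon,\qquad3c\geq r+2\varepsilon,\qquad
 r-2c\geq\delta(\gamma)+\varepsilon.
\end{equation}
Then $\chi_\gamma$ is the character of a representation $\eta_\gamma$ of
degree $(\n:\rr)^{1/2}$. If $C_\gamma$ is commutative, then
$\mu_\gamma=1$. Moreover $f_\gamma\circ\log=\psi_\gamma$ on $K_{r-c}$.
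\end{prop}
\begin{proof}
We are in case (T) if $p$ is odd and in case (C) if $p=2$. The
coefficients of degree $k$ in \eqref{eq:bch} and in $\log$ lie in
$\p^{-(k-1)\varepsilon}$. Since $2(r-c)-\varepsilon\geq r$, the last
assertion follows. Since $3c-2\varepsilon\geq r$, we get, modulo
$\varpi^r\g$,
\begin{equation}\label{eq:class2}
 \log(xy)\equiv X+Y+\tfrac12[X,Y],\qquad\Ad(x)Y\equiv Y+[X,Y]
\end{equation}
for $x,y\in Q$ with logarithms $X,Y$. Hence $\Omega_\gamma$ consists of all
characters which agree with $f_\gamma$ on $\rr$. So $\chi_\gamma(x)$ equals
$(\n:\rr)^{1/2}f_\gamma(X)$ if $X\in\rr$, and $0$ otherwise.

The space $W=(\g/\g_\gamma)\otimes F$ is symplectic for
$\langle\ ,\ \rangle$. Let $\rho$ be its Schr\"odinger representation, so
that
$$
 \rho(v)\rho(v')=\tau(\tfrac12\langle v,v'\rangle)\,\rho(v+v').
$$
For $g\in Sp(W)$ there is an operator $M_g$ with
$M_g\rho(v)M_g^{-1}=\rho(gv)$, and $M_g$ commutes with $M_h$ whenever $g$
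commutes with $h$ \cite[Chap.~2, II.1 and Lemme II.5]{MVW}.

Let $\Lambda$ be the image of $\n$ in $W$, and
$\Lambda'=\{v\in W\mid\langle v,\Lambda\rangle\subset O\}$. There is a
basis $v_i,v_i'$ of $\Lambda$ with
$\langle v_i,v_i'\rangle=\varpi^{-n_i}$ and all other pairs orthogonal.
Here $n_i\geq r-2c-\delta(\gamma)\geq\varepsilon$. The lattice $\Lambda'$
is spanned by the $\varpi^{n_i}v_i$ and $\varpi^{n_i}v_i'$. So
$\Lambda'\subset2\Lambda$, and $\rho$ is a homomorphism on $\Lambda'$. Let
$V$ be the space of vectors fixed by $\rho(\Lambda')$.

Realize $\rho$ on Schwartz functions of variables $t_i$, where the $v_i$
act by translations and $yv_i'$ acts by multiplication with
$\tau(\varpi^{-n_i}yt_i)$. Then $V$ is the space of functions on
$\prod_iO/\p^{n_i}$. It is stable under $\rho(\Lambda)$, and
$\dim V=(\Lambda:\Lambda')^{1/2}=(\n:\rr)^{1/2}$.

For $Z\in\varpi^{2c-\varepsilon}\g$ we have
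$\langle\n,Z\rangle\subset2O$. So for $X\in\n$ the operator $\rho(X)|_V$
depends only on $X$ modulo $\varpi^{2c-\varepsilon}\g$, a lattice which
contains $\varpi^r\g$ and $\frac12[\n,\n]$. By \eqref{eq:class2},
$$
 \eta_\gamma(x)=f_\gamma(X)\,\rho(X)|_V\qquad(X=\log x)
$$
is a representation of $Q$. If $X\in\rr$, this operator is the scalar
$f_\gamma(X)$. Otherwise it is conjugate to a multiple of itself by a
scalar $\neq1$, and has trace $0$. So the character of $\eta_\gamma$ is
$\chi_\gamma$. Finally $C_\gamma$ acts symplectically on $W$ and preserves
$\Lambda$, $\Lambda'$ and $f_\gamma$. We may therefore take
$U(g)=M_g|_V$, and these operators commute.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:construction}}
We have $r-c>d$ and $r-c-d\geq c$. By Proposition \ref{prop:hensel} the
group $C_\gamma$ is commutative and $S_{r-c}(\gamma)\subset C_\gamma K_c$.
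Propositions \ref{prop:odd} and \ref{prop:extension} give the bijection.
By \eqref{eq:radical} and Proposition \ref{prop:hensel}, the degree is
$$
 (K:C_\gamma K_c)\dim\eta_\gamma
 =w\,q^{(c-1)N(\gamma)}\,q^{((r-2c)N(\gamma)-a(\gamma))/2}=D_r(\gamma).
 \qquad\blacksquare
$$

\subsection{Proof of Theorem \ref{th:main}}
Let $c$ be given by \eqref{eq:c}. If $p\geq5$, or if $p=3$ and $r>4e$,
then $c\leq\lceil r/4\rceil=\lceil l/2\rceil$, so
$$
 2c\leq l+1\leq r-d.
$$
In the remaining case $2c\leq r-d$ holds by hypothesis.

Let $\pi\in\Irr(G(O_r)\mid\psi_\beta)$. Some irreducible constituent of
$\pi|_{K_c}$ contains $\psi_\beta$, and by Proposition \ref{prop:odd} it is
an $\eta_\gamma$. By \eqref{eq:kirillov}, $\eta_\gamma|_{K_l}$ is a sum of
characters $\psi_{x\cdot\gamma}$ with $x\in K_c$. Replacing $\gamma$ by a
conjugate, we may assume that $\gamma\equiv\beta\bmod\p^{l'}$.

Since $d<l'$, Lemma \ref{lem:constant} and Proposition \ref{prop:hensel}
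show that $\gamma$ is $d$-regular and that $D_r(\gamma)=D_r(\beta)$. So
$\pi$ is one of the representations of Theorem \ref{th:construction}, and
$\dim\pi=D_r(\beta)$. By Proposition \ref{prop:hensel} applied to $\beta$,
$$
 D_r(\beta)^2=w\,q^{(l'-1)N(\beta)-a(\beta)}\cdot w\,q^{(l-1)N(\beta)}
 =(K:S_{l'}(\beta))\,(K:C_\beta K_l).
$$
Proposition \ref{prop:criterion} now gives $P(\beta,r)$. Finally
$$
 |\Theta_r(\beta)|=(C_\beta K_l:K_l)
 =\frac{|G(O_l)|}{w\,q^{(l-1)N(\beta)}}
 =|\overline{C_\beta}|\,q^{(l-1)(\dim G-N(\beta))}.\qquad\blacksquare
$$

\subsection{Proof of Theorem \ref{th:all-primes} and Corollary
\ref{cor:regular}}
Write $N,a,\kappa$ for the invariants of $\beta$, and put
$\varepsilon=\ord(2)$ and $c=\lceil(r+2\varepsilon)/3\rceil$. The
hypothesis on $r$ gives
$$
 c>\kappa+\varepsilon,\qquad
 r-2c\geq(r-4\varepsilon-4)/3\geq\kappa+\varepsilon.
$$
So every $\gamma\equiv\beta\bmod\p^c$ is regular over $F$, has the same
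invariants as $\beta$, and satisfies \eqref{eq:weil}.

The corresponding $f_\gamma$ are all the characters of $\n/\varpi^r\g$
which agree with $f_\beta$ on $\varpi^{r-c}\g$, and they form a union of
$Q$-orbits. Since $K_{r-c}/K_r$ is central in $Q$, the sum of these
$f_\gamma\circ\log$ is the character of
$\Ind_{K_{r-c}}^{K_c}\psi_\beta$. By \eqref{eq:kirillov} and Proposition
\ref{prop:weil}, every constituent of this induced representation is an
$\eta_\gamma$ with $\gamma\equiv\beta\bmod\p^c$. Hence every
$\pi\in\Irr(G(O_r)\mid\psi_\beta)$ contains such an $\eta_\gamma$.

The group $C_\gamma$ is commutative, and
$S_{r-c}(\gamma)\subset C_\gamma K_c$ by Proposition \ref{prop:hensel0}.
Propositions \ref{prop:weil} and \ref{prop:extension} give
$$
 \dim\pi=(K:C_\gamma K_c)\,q^{((r-2c)N-a)/2}.
$$
As $S_c(\gamma)=S_c(\beta)$, Proposition \ref{prop:hensel0} gives
$(K:C_\gamma K_c)=(K:C_\beta K_c)$. Since $l\geq l'\geq c$, it also gives
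$$
 (\dim\pi)^2=q^{-a}(K:C_\beta K_{l'})\,(K:C_\beta K_l)
 =(K:S_{l'}(\beta))\,(K:C_\beta K_l).
$$
The theorem follows from Proposition \ref{prop:criterion}.

In the situation of the corollary, the generic fiber of $G_\beta$ has
dimension at most $\rank G$, by semicontinuity along the unit section. It
is smooth because $F$ has characteristic $0$. So $\beta$ is regular over
$F$. The elements $\beta$ in question form a compact set, and $\kappa$ is
locally constant on it, hence bounded. $\blacksquare$

\medskip
We do not know whether the additional hypothesis for $p=3$ in Theorem
\ref{th:main} is necessary. The cases left open are those with $r\leq4e$
and $r-2\lceil r/3\rceil<d<\lfloor r/2\rfloor$. We do not claim that the
bound on $r$ in Theorem \ref{th:all-primes} is optimal.

\section{Classical groups}

We now express Theorem \ref{th:main} in terms of orders. For simplicity we
assume $p\geq5$.

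\subsection{General linear group}
Let $\beta\in M_n(O)$ be such that the algebra $L=F[\beta]$ has dimension
$n$. Then $R=L\cap M_n(O)$ is an order of $L$ containing $O[\beta]$, and
$C_\beta=R^\times$. Define $\nu$ by $(R:O[\beta])=q^\nu$.

\begin{prop}\label{prop:index}
We have $a(\beta)=2\nu$, and $\beta$ is $\nu$-regular.
\end{prop}
\begin{proof}
For a $\beta$-stable lattice $\Lambda\subset F^n$ put
$E=\mathrm{End}_O(\Lambda)$, and consider the complex
$$
 0\to O^n\xrightarrow{\ \iota\ }E\xrightarrow{\ad\beta}E
 \xrightarrow{\ \iota^*\ }O^n\to0,
$$
where $\iota((x_i)_i)=\sum_ix_i\beta^i$ and
$\iota^*(Y)=(\tr(\beta^iY))_i$, with $0\leq i<n$. It is exact over $F$. The
alternating sum of the lengths of its homology does not depend on
$\Lambda$, because $E$ occurs in two adjacent degrees and the effects of
changing it cancel. If $\Lambda=O[\beta]v$ for a cyclic vector $v$, then
$\beta$ is cyclic modulo $\p$ and the complex is exact. If $\Lambda=O^n$,
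the lengths are $0,\nu,a(\beta),\nu$, since $\iota^*$ is the transpose of
$\iota$. Hence $a(\beta)=2\nu$. The elementary divisors of an alternating
form occur in pairs, so $\delta(\beta)\leq\nu$.
\end{proof}

\begin{thm}\label{th:gl}
Suppose that $\nu<\lfloor r/2\rfloor$, or only that
$\delta(\beta)<\lfloor r/2\rfloor$. Then $\Irr(GL_n(O_r)\mid\psi_\beta)$
is in bijection with the set of characters $\theta$ of
$(R/\varpi^rR)^\times$ such that
$$
 \theta(x)=\tau\left(\varpi^{-r}\tr(\beta(x-1))\right)
 \qquad(x\in1+\varpi^lR).
$$
All these representations have degree
$$
 \frac{|GL_n(\F)|}{|(R/\varpi R)^\times|}\cdot
 \frac{q^{(r-2)n(n-1)/2}}{(R:O[\beta])}.
$$
\end{thm}

This follows at once from Theorem \ref{th:main} and Proposition
\ref{prop:index}. For instance, $L=F[\beta]$ may be a wildly ramified or
inseparable field extension of degree $n$, and $R$ any order containing
$\beta$, embedded in $M_n(O)$ by its regular representation. The case of a
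tame extension with $R=O_L=O[\beta]$ is due to Shintani \cite{Shintani}.

\subsection{Special linear, symplectic and orthogonal groups}
Condition I) holds for $SL_n$ with $p\nmid n$, and for the symplectic and
special orthogonal groups of unimodular forms on $O^n$
\cite[\S6]{Takase}. Let $G$ be one of these groups, let $\beta\in\g$ be
cyclic over $F$, and define $R$ and $\nu$ as above. By Proposition
\ref{prop:index}, $\beta$ satisfies R2) with $d=\nu$.

For $SL_n$, the group $C_\beta$ consists of the elements of $R$ of
determinant $1$, and $\g_\beta$ of those of trace $0$. In the other cases
the adjoint involution $x\mapsto x^*$ of the form sends $\beta$ to
$-\beta$. Then $C_\beta=\{x\in R\mid xx^*=1,\ \det x=1\}$, and
$\g_\beta\otimes F$ is spanned by the odd powers $\beta^i$ with $i<n$. In
all cases $N(\beta)=\dim G-\rank G$, and Theorem \ref{th:main} gives

\begin{thm}
If $\nu<\lfloor r/2\rfloor$, then $\Irr(G(O_r)\mid\psi_\beta)$ is in
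bijection with the set of characters $\theta$ of $C_\beta$ such that
$\theta(x)=\tau(\varpi^{-r}\tr(\beta(x-1)))$ on
$C_\beta\cap(1+\varpi^lR)$. All these representations have degree
$$
 (G(\F):\overline{C_\beta})\cdot q^{((r-2)(\dim G-\rank G)-a(\beta))/2},
$$
where $a(\beta)$ is computed in $\g$.
\end{thm}

For $\nu=0$ and $G$ symplectic or orthogonal, this is the degree in
\cite[Th.~I]{Shechter}.

\end{document}
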